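\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\res}{\operatorname{res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Matching Markets with Budgets, Near-Cubic Time,\\ and the Cost of Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a matching market with budgets, such as the market for sponsored search slots, the Modified Hungarian Method of D\"utting, Henzinger, and Weber computes a bidder optimal envy free outcome for $n$ bidders and $k$ items in time $O(nk^3)$. For $n=k$ this is slower by a factor of $k$ than the Hungarian Method without budgets. We show that this factor is caused by ties between budgets. Let $\ell=\min(n,k)$. For integer inputs bounded by $W$ that have no ties, and in particular for those in general position, we compute an exact bidder optimal outcome in expected time $O(nk+\ell^3\log^2(\ell W))$. For arbitrary real inputs we give a deterministic mechanism with running time $O(nk+k\ell^3+k\ell^2\log k)$, which is $O(nk+k^4)$ for $n\ge k$. We also show that, under the combinatorial 4-clique hypothesis, no combinatorial algorithm for arbitrary inputs improves on the second bound by a polynomial factor.
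\end{abstract}

\section{Introduction}\label{sec:intro}

A matching market allocates $k$ items to $n$ bidders, each of whom wants at most one item. The standard example is sponsored search, where advertisers compete for the ad slots on a result page. Bidder $i$ values item $j$ at $v_{i,j}$, and item $j$ may not be sold below its reserve price $r_j$. From these numbers a mechanism computes a matching and a price $p_j$ for every item.

The result should be an equilibrium. It should be \emph{envy free}, so that every bidder gets what he likes best at the announced prices. It should also be \emph{bidder optimal}, so that no other envy free outcome is better for any bidder. Without budgets such an outcome exists \cite{SS}, the Hungarian Method finds it in cubic time \cite{K,EK72}, and the resulting mechanism is incentive compatible \cite{L}.

Budgets are modeled by maximum prices: bidder $i$ can buy item $j$ only if $p_j<m_{i,j}$. D\"utting, Henzinger, and Weber \cite{DHW} showed that a bidder optimal outcome still exists and can be computed in time $O(nk^3)$. Their mechanism may price a bidder out of an item up to $nk$ times, and each time it grows a new alternating tree in time $O(k^2)$. We are not aware of a better bound, even for inputs in general position. These are the inputs for which computing a bidder optimal outcome is known to be incentive compatible \cite{DHW11}.

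We show that the running time depends on whether the input has \emph{ties}. Roughly, a tie is a way for two bidders to reach their maximum prices at the same moment. Inputs in general position have no ties.

\begin{example}
Two bidders both value item $1$ at $20$ and item $2$ at $10$, and there are no reserve prices. If all maximum prices are $5$, both bidders demand item $1$ until its price is $5$, and then both demand item $2$ until its price is $5$. Nothing is sold. If bidder $2$ has maximum price $6$ instead, he buys item $1$ for $5$ and bidder $1$ gets item $2$ for free.
\end{example}

Write $\ell=\min(n,k)$. For integer inputs without ties we give a Las Vegas mechanism with expected running time $O(nk+\ell^3\log^2(\ell W))$, where $W$ bounds the numbers in the input. It does not follow the prices as they rise. Instead it runs an ascending auction on small random samples of the possible bids, and learns which bids matter. For arbitrary inputs we reduce the running time of the Modified Hungarian Method to $O(nk+k\ell^3+k\ell^2\log k)$. One would like a cubic bound here as well. We show, however, that ties allow a market with $O(N)$ bidders and items to search for a light 4-clique in a weighted graph with $N$ vertices. So our second bound is conditionally optimal among combinatorial algorithms, for every polynomial relation between $n$ and $k$.

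The closest earlier result besides \cite{DHW} is due to Aggarwal et al.\ \cite{AMPP}, who obtained the bound $O(nk^3)$ for inputs in general position in a slightly different model. The related mixed market of Eriksson and Karlander \cite{EK00} was solved in time $O(n^4)$ by Hochst\"attler et al.\ \cite{HJN}. Polynomial-time mechanisms for wider classes of utility functions are given in \cite{CDG,DHW11}, and valuations of product form are studied in \cite{ABH}. Recently Aziz \cite{Az} found the buyer optimal equilibrium for nonlinear utilities with polynomially many queries. His method repeatedly halves a pool of all $n!$ assignments, so it bounds the number of queries rather than the running time.

We build on several known ideas. The auction we use is deferred acceptance \cite{GS} with a grid of prices \cite{CK,DGS}, and obtaining exact answers from a fine enough grid is familiar from the assignment problem \cite{Be}. Sampling with iterative reweighting is due to Clarkson \cite{Cl}. It was extended to violator spaces in \cite{GMRS}, and a similar scheme was used for approximate matchings in \cite{As}. Our contribution here is to show that the auction is a violator space of dimension at most $2\ell$, and that its result can be rounded exactly in the presence of budgets. The layered network in our lower bound is adapted from the work of Saha et al.\ \cite{SVXY} on partially dynamic shortest paths. The new part is a clock, driven by ties, that makes a static market carry out the updates and queries.

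Two questions remain open. Our near-cubic bound is randomized and depends on $\log W$, and we do not know whether either can be avoided. For inputs with ties and $n=\Theta(k)$ our bound is still $O(k^4)$, and the lower bound does not rule out a subquartic algorithm based on algebraic methods.

In summary: (1) Without ties, budgets cost only logarithmic factors over the Hungarian Method (Theorems~\ref{thm:time} and~\ref{thm:opt}). (2) For all inputs, time $O(nk+k\ell^3+k\ell^2\log k)$ suffices (Theorem~\ref{thm:det}). (3) This bound is conditionally optimal for combinatorial algorithms (Theorem~\ref{thm:hard} and Corollary~\ref{cor:tight}). (4) The sampling method extends to arbitrary monotone preferences on a price grid (Theorem~\ref{thm:general}).

\section{Problem Statement}\label{sec:problem}

We use the model of \cite{DHW}, with unmatched bidders in place of a dummy item. The input consists of valuations $v_{i,j}\ge0$, reserve prices $r_j\ge0$, and maximum prices $m_{i,j}\in[0,\infty]$ for $n$ bidders $i$ and $k$ items $j$. Let $u_{i,j}(p_j)=v_{i,j}-p_j$ if $p_j<m_{i,j}$, and $u_{i,j}(p_j)=-\infty$ otherwise.

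An \emph{outcome} $(\mu,p)$ is a matching $\mu$ between bidders and items together with prices $p\ge0$. The utility $u_i$ of bidder $i$ is $u_{i,j}(p_j)$ if $(i,j)\in\mu$, and $0$ if he is unmatched. The outcome is \emph{feasible} if all utilities are nonnegative and every matched item has $p_j\ge r_j$. A feasible outcome is \emph{envy free} if $u_i\ge u_{i,j}(p_j)$ for all $i$ and $j$. An envy free outcome is \emph{bidder optimal} if no envy free outcome gives any bidder a higher utility.

A \emph{tie} consists of distinct bidders $i_0,\dots,i_s$ and distinct items $j_1,\dots,j_s$, with $s\ge1$, such that
\begin{equation}\label{eq:tie}
 m_{i_0,j_1}+\sum_{h=1}^{s-1}\bigl(v_{i_h,j_{h+1}}-v_{i_h,j_h}\bigr)=m_{i_s,j_s}<\infty .
\end{equation}
An input in general position in the sense of \cite{AMPP,DHW} has no tie.\footnote{That definition gives a forward edge $i\to j$ weight $-v_{i,j}$, a backward edge $j\to i$ weight $v_{i,j}$, and a maximum-price edge $i\to j$ weight $m_{i,j}-v_{i,j}$. Among other things it forbids two alternating walks of equal weight that start at the same bidder and end in different maximum-price edges. Equation~\eqref{eq:tie} says that the maximum-price edge $i_0\to j_1$ has the same weight as the walk $i_0,j_1,i_1,\dots,j_s,i_s$ followed by the maximum-price edge $i_s\to j_s$.} Having no tie does not require large numbers. For instance, if the valuations are multiples of $n$ and the finite maximum prices of each bidder $i$ are congruent to $i$ modulo $n$, then there is no tie.

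In Sections~\ref{sec:mech}--\ref{sec:opt} all finite numbers in the input are integers that are at most $W$, where $W\ge2$, and operations on $O(\log(nkW))$-bit integers take unit time. In Section~\ref{sec:ties} the input is real, and we only add, subtract, and compare input numbers and their sums.

\section{Preliminaries}\label{sec:prelim}

Let $U_i(p)=\max(0,\max_j u_{i,j}(p_j))$. This function is nonincreasing in $p$, and $u_i=U_i(p)$ in every envy free outcome. Raising the price of an unmatched item to its reserve price preserves envy freeness and all utilities. From now on we therefore consider only prices $p\ge r$. We call $p$ \emph{safe} if $p\le p'$ for every envy free outcome $(\mu',p')$. The monotonicity of $U_i$ gives the following fact, which is Lemma~1 of \cite{DHW}.

\begin{fact}\label{fact:safe}
An envy free outcome with safe prices is bidder optimal.
\end{fact}

Let $\bar m_{i,j}=\min(v_{i,j},m_{i,j})$. The pair $(i,j)$ is \emph{open} at $p$ if $p_j<\bar m_{i,j}$, that is, if $u_{i,j}(p_j)>0$. We define starting prices $p^0$ as follows. If $n\le k$ then $p^0_j=r_j$. Otherwise $p^0_j$ is the maximum of $r_j$ and the $(k+1)$-st largest of the $n$ numbers $\bar m_{i,j}$.

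\begin{lemma}\label{lem:start}
The prices $p^0$ are safe and can be computed in time $O(nk)$. At $p^0$ every item is in at most $\ell$ open pairs.
\end{lemma}
\begin{proof}
If the price of $j$ is below the $(k+1)$-st largest $\bar m_{i,j}$, then $k+1$ bidders have $U_i>0$. They cannot all be matched, so no outcome with such a price is envy free. The running time follows from linear-time selection, and the last claim from the definition of $p^0$.
\end{proof}

We say that bidder $i$ \emph{supports} item $j$ at prices $q$ if $q_j\le m_{i,j}$ and $v_{i,j}-q_j\ge U_i(q)$. He supports a set of items if he supports one of its members. The next lemma is a version of the overdemand argument of \cite{DGS,DHW}.

\begin{lemma}\label{lem:support}
Let $p$ be safe and let $q\ge p$. If every nonempty set $A\subseteq\{j:q_j>p_j\}$ is supported at $q$ by more than $|A|$ bidders, then $q$ is safe.
\end{lemma}
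\begin{proof}
Let $(\mu',p')$ be envy free and let $A=\{j:p'_j<q_j\}$. Since $p'\ge p$, we have $A\subseteq\{j:q_j>p_j\}$. If $i$ supports $j\in A$, then $p'_j<m_{i,j}$ and so $U_i(p')\ge v_{i,j}-p'_j>U_i(q)\ge0$. Every item $j'\notin A$ has $u_{i,j'}(p'_{j'})\le u_{i,j'}(q_{j'})\le U_i(q)$. Hence $\mu'$ matches $i$ to an item in $A$. So $A$ has at most $|A|$ supporters and must be empty.
\end{proof}

\section{Mechanism}\label{sec:mech}

Let $\eps=1/(8\ell)$. A \emph{bid} is a triple $(i,j,t)$ in which the price $t$ is a multiple of $\eps$ and
\[
 p^0_j\le t<v_{i,j},\qquad t\le m_{i,j}-\tfrac12 .
\]
A pair has bids exactly if it is open at $p^0$. Let $\B$ be the set of all bids. Bidder $i$ ranks his bids by decreasing $v_{i,j}-t$, and item $j$ ranks the bids on it by decreasing $t$. Equal values are ordered by the index of the item and of the bidder, respectively.

The \emph{auction} on a set $R\subseteq\B$ works as follows. Every item keeps the best bid it has received so far, which is called \emph{standing}, and rejects all others. As long as some bidder has no standing bid and has an unplaced bid in $R$, one such bidder places his best unplaced bid in $R$. At the end, the best bid received by item $j$ is its \emph{winning bid} $e_j$ and the second best is its \emph{runner-up bid} $f_j$, as far as these exist. Their bidders are the \emph{winner} and the \emph{runner-up} of $j$. The \emph{result} is the set of all winning and runner-up bids. At most $\ell$ items receive a bid, so the result has at most $2\ell$ elements. Lemma~\ref{lem:local} shows that it does not depend on the order of the bidders, and we denote it by $\res(R)$.

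Fix a result $C$. A bid $(i,j,t)$ is \emph{early} for $C$ if $i$ has no winning bid in $C$ or ranks $(i,j,t)$ strictly above it. An early bid \emph{violates} $C$ if $j$ has no runner-up bid in $C$ or ranks $(i,j,t)$ strictly above it. Note that the comparison is with the runner-up bid, and not with the winning bid as in the usual notion of a blocking pair.

Our goal is to compute $\res(\B)$. For each bidder we keep the $\ell+1$ open pairs whose bids $(i,j,p^0_j)$ he ranks highest, or all his open pairs if he has fewer. Let $\B'$ be the set of bids on the pairs that are kept. Every bid in $\B'$ has a weight, and $\wt(X)$ is the total weight of a set $X$. If $\B'$ is empty we set $C=\emptyset$ and skip the loop.

\begin{quote}\small
\textbf{Sampled Auction.}\\[3pt]
\textbf{input:} integer valuations, reserve prices, and maximum prices\\
\textbf{output:} a bidder optimal outcome, or ``tie''\\[3pt]
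\begin{tabular}{@{}rl}
1 & compute $p^0$ and give every bid in $\B'$ weight $1$\\
2 & \textbf{repeat}\\
3 & \quad draw $16\ell^2$ bids from $\B'$, independently and proportionally to weight\\
4 & \quad let $R$ be the set of bids drawn and let $C:=\res(R)$\\
5 & \quad let $X$ be the set of bids in $\B'$ that violate $C$\\
6 & \quad \textbf{if} $\wt(X)\le\wt(\B')/(4\ell)$ \textbf{then} double the weight of every bid in $X$\\
7 & \textbf{until} $X=\emptyset$\\
8 & let $\mu$ match every winner in $C$ to the item he wins\\
9 & let $t_j$ be the price of $e_j$, or $p^0_j$ if there is no $e_j$, and let $p_j:=\lceil t_j-1/4\rceil$\\
10 & \textbf{if} $p_j<m_{i,j}$ for all $(i,j)\in\mu$ \textbf{then} output $(\mu,p)$ \textbf{else} output ``tie''
\end{tabular}
\end{quote}

\section{Running Time}\label{sec:time}

\begin{theorem}\label{thm:time}
The loop of the Sampled Auction ends with $C=\res(\B)$. The mechanism can be implemented to run in expected time $O(nk+\ell^3\log^2(\ell W))$.
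\end{theorem}

The proof has three steps. Lemma~\ref{lem:order} shows that the relation between winners and runners-up is acyclic. Lemma~\ref{lem:local} uses this to show that only violating bids can change a result. Lemma~\ref{lem:rounds} then bounds the number of iterations by Clarkson's argument \cite{Cl,GMRS,GW}.

Given a run of the auction and an item $j$ that receives a bid, let $\tau_j$ be the step in which the later of $e_j$ and $f_j$ is placed. If there is no $f_j$, let it be the step in which $e_j$ is placed.

\begin{lemma}\label{lem:order}
If the runner-up of $j$ wins $j'$, then $\tau_{j'}>\tau_j$. Consequently, every nonempty set $A$ of items with runner-up bids contains an item whose runner-up wins no item of $A$.
\end{lemma}
\begin{proof}
The only placed bid that beats $f_j$ is $e_j$, so $f_j$ is rejected in step $\tau_j$. Its bidder places his winning bid after that. For the second claim take the item of $A$ with the largest $\tau_j$.
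\end{proof}

\begin{lemma}\label{lem:local}
Let $C$ be the result of a run on $R$. Then no bid in $R$ violates $C$. Moreover, if $C\subseteq R'\subseteq\B$ and no bid in $R'$ violates $C$, then every run on $R'$ has result $C$.
\end{lemma}
\begin{proof}
An early bid in $R$ on item $j$ was placed and rejected. So $f_j$ exists and is at least as good, which proves the first claim.

Now consider a run on $R'$. The symbols $e_j$ and $f_j$ and the word ``early'' still refer to $C$. By assumption, if $R'$ contains an early bid on $j$, then $f_j$ exists and the bid ranks no higher than $f_j$, and hence lower than $e_j$. As long as no bid $e_j$ has been rejected, every bid that is placed is early or is one of the $e_j$, because the $e_j$ belong to $R'$. By induction, no $e_j$ is ever rejected and no other kind of bid is ever placed.

Let $A$ be the set of items $j$ for which $e_j$ exists but is never placed. Let $Z$ be the set of bidders who end with a standing early bid. Such a bid is on an item that has a runner-up bid in $C$ and lies in $A$, so $|Z|\le|A|$. Conversely, for $j\in A$ the bidder of $e_j$ never reaches $e_j$, so he is in $Z$. Hence $Z$ consists exactly of the bidders of the $e_j$ with $j\in A$, and $f_j$ exists for every $j\in A$. A bidder outside $Z$ has placed all his early bids in $R'$, and all of them have been rejected.

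Suppose that $A\neq\emptyset$. By Lemma~\ref{lem:order}, applied to the run on $R$, there is $j\in A$ such that the bidder of $f_j$ is not in $Z$. The bid $f_j$ is early, so it is placed and rejected in the run on $R'$. But only $e_j$ could beat it, and $e_j$ is never placed. This is a contradiction.

So $A=Z=\emptyset$, and all bids in $C$ are placed. Any other placed bid is early, so it is on an item $j$ for which $f_j$ exists, and it ranks below $f_j$. Hence the result is $C$.
\end{proof}

\begin{lemma}\label{lem:rounds}
The loop ends with $C=\res(\B')$ after an expected number of $O(1+\ell\log|\B'|)$ iterations. The total weight never exceeds $|\B'|^4$.
\end{lemma}
\begin{proof}
Let $C^*=\res(\B')$. If $X=\emptyset$, then $C=C^*$ by Lemma~\ref{lem:local}. If $X\ne\emptyset$, then $X$ contains a bid of $C^*$. Otherwise no bid in $R\cup C^*$ would violate $C$ or $C^*$. Lemma~\ref{lem:local} would then give $C=\res(R\cup C^*)=C^*$, and $C^*$ has no violators in $\B'$.

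Call an iteration successful if the test in line~6 holds. After $T$ successful iterations with $X\neq\emptyset$, one of the at most $2\ell$ bids of $C^*$ has been doubled at least $T/(2\ell)$ times. Therefore
\[
 2^{T/(2\ell)}\le\wt(\B')\le|\B'|\Bigl(1+\frac1{4\ell}\Bigr)^T\le|\B'|\exp\Bigl(\frac{T}{4\ell}\Bigr).
\]
This implies $T\le12\ell\ln|\B'|$ and $\wt(\B')\le|\B'|^4$.

It remains to show that every iteration is successful with probability at least $1/2$. Let $s=16\ell^2$. The expectation of $\wt(X)/\wt(\B')$ is the probability that an $(s+1)$-st draw violates the result of the first $s$ draws. Let $R^+$ be the set of all $s+1$ bids drawn. Suppose that some draw violates the result of the other $s$ draws. By Lemma~\ref{lem:local} it differs from all of them. It also lies in $\res(R^+)$, since otherwise the other draws would have result $\res(R^+)$, which no bid in $R^+$ violates. So at most $2\ell$ of the draws have this property. By symmetry the expectation is at most $2\ell/(s+1)<1/(8\ell)$, and Markov's inequality completes the proof.
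\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Consider a run on $\B$ and a bidder $i$ who has a discarded pair. At most $\ell$ items receive a bid, so for one of his $\ell+1$ kept pairs the bid $(i,j,p^0_j)$ is never placed. He ranks all bids on discarded pairs below this bid, so he never places them. The run is thus also a run on $\B'$, and $\res(\B')=\res(\B)$.

The kept pairs can be found in time $O(nk)$ by selection. There are at most $\ell(\ell+1)$ of them, by Lemma~\ref{lem:start} if $n\ge k$ and by construction if $n<k$. Hence $|\B'|=O(\ell^3W)$.

We do not store $\B'$ explicitly. We number the bids pair by pair, and within a pair by increasing price. Over this range we keep a balanced binary tree in which each node stores the weight of its subtree and a pending multiplier. Nodes are created when they are first visited. This standard structure can sum an interval, double an interval, and draw a random bid in time $O(\log(\ell W))$. By Lemma~\ref{lem:rounds} its numbers have $O(\log(\ell W))$ bits.

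In one iteration we draw $O(\ell^2)$ bids and sort each bidder's bids by his ranking. We then run the auction in constant time per bid. On a fixed pair, being early is an upper bound on $t$ and beating the runner-up bid is a lower bound on $t$. So the violators on each pair form an interval, whose endpoints can be computed in constant time. An iteration therefore takes time $O(\ell^2\log(\ell W))$, and the theorem follows from Lemma~\ref{lem:rounds}.
\end{proof}

\section{Envy Freeness and Bidder Optimality}\label{sec:opt}

\begin{theorem}\label{thm:opt}
If the Sampled Auction outputs an outcome, then this outcome is feasible, envy free, and bidder optimal. It outputs ``tie'' only if the input has a tie.
\end{theorem}

Lemma~\ref{lem:chain} shows that every $t_j$ is close to a multiple of $1/2$. Lemma~\ref{lem:round} uses this to turn the approximate inequalities of the auction into exact ones. Bidder optimality then follows from Lemma~\ref{lem:support}.

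By Theorem~\ref{thm:time} we may fix a run of the auction on all of $\B$ and take $\mu$, $t$, and $p$ from its result. Call a number \emph{regular} if it is within $1/8$ of a multiple of $1/2$. Let $\rho(x)=\lceil x-1/4\rceil$, so that $p_j=\rho(t_j)$. For regular $x$, the value $\rho(x)$ is the ceiling of the nearest multiple of $1/2$. Since $1/8+1/8+\eps<1/2$, we have
\begin{equation}\label{eq:round}
 x\ge y-\eps\quad\Longrightarrow\quad\rho(x)\ge\rho(y)\qquad\text{for all regular $x$ and $y$.}
\end{equation}

\begin{lemma}\label{lem:chain}
(a) If $t_j>p^0_j$ then $f_j$ exists. Whenever $f_j$ exists, its price lies in $[t_j-\eps,t_j]$. (b) Every $t_j$ is regular. (c) If $p_j=m_{i,j}$ for some $(i,j)\in\mu$, then the input has a tie.
\end{lemma}
\begin{proof}
If $t_j>p^0_j$, then the winner of $j$ bid $t_j-\eps$ on $j$ before he bid $t_j$. If $t_j=p^0_j$, then all bids placed on $j$ have price $t_j$. This gives (a).

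Suppose that $f_j=(i,j,t)$ exists. By Lemma~\ref{lem:order} bidder $i$ does not win $j$. So $(i,j,t+\eps)$ was never placed, since it would beat $f_j$. Either this triple is not a bid, or $i$ stopped before he reached it. Every item $j$ is therefore in one of four cases.

\emph{Case 1:} There is no $f_j$. Then $t_j=p^0_j$.

\emph{Case 2:} $t=v_{i,j}-\eps$. Then $t_j$ is within $\eps$ of $v_{i,j}$.

\emph{Case 3:} $t=m_{i,j}-1/2$. Then $t_j$ is within $\eps$ of $m_{i,j}-1/2$.

\emph{Case 4:} Bidder $i$ wins an item $j'$, and $v_{i,j}-t-\eps\le v_{i,j'}-t_{j'}\le v_{i,j}-t$. Then both $t_j$ and $t_{j'}+v_{i,j}-v_{i,j'}$ lie in $[t,t+\eps]$, so they are within $\eps$ of each other.

Start at an item $j$, and move from $j$ to $j'$ as long as Case~4 applies. By Lemma~\ref{lem:order} the value $\tau$ increases with each move, so we visit $s\le\ell$ distinct items. List them in reverse order as $j_1,\dots,j_s=j$, and let $i_h$ be the winner of $j_h$. Then $t_j$ is within $s\eps\le1/8$ of
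\begin{equation}\label{eq:chain}
 z+\sum_{h=1}^{s-1}\bigl(v_{i_h,j_{h+1}}-v_{i_h,j_h}\bigr).
\end{equation}
Here $z$ is an integer if $j_1$ is in Case~1 or~2. If $j_1$ is in Case~3, then $z=m_{i_0,j_1}-1/2$, where $i_0$ is the runner-up of $j_1$. This proves (b).

For (c), let $p_j=m_{i_s,j}$. Then $m_{i_s,j}-3/4<t_j\le m_{i_s,j}-1/2$, so \eqref{eq:chain} equals $m_{i_s,j}-1/2$. This is not an integer, so $j_1$ is in Case~3 and \eqref{eq:tie} holds. The bidders $i_1,\dots,i_s$ are distinct. If $i_0$ wins an item, then its value $\tau$ exceeds $\tau_{j_1}$, so it is none of $j_1,\dots,j_s$. Hence $i_0$ differs from $i_1,\dots,i_s$.
\end{proof}

If bidder $i$ wins $j$, let $\hat y_i=v_{i,j}-t_j$ and $y_i=v_{i,j}-p_j$. If he wins nothing, let $\hat y_i=y_i=0$. By Lemma~\ref{lem:chain}(b), for every $i$ and every $j$ the number $v_{i,j}-\hat y_i$ is regular, and $\rho(v_{i,j}-\hat y_i)=v_{i,j}-y_i$. Also $\rho(m_{i,j}-1/2)=m_{i,j}$ whenever $m_{i,j}$ is finite.

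\begin{lemma}\label{lem:round}
Every bidder $i$ has $U_i(p)\le y_i$. The winner and the runner-up of an item support it at $p$.
\end{lemma}
\begin{proof}
A winning bid has $t_j<v_{i,j}$, so $y_i\ge0$ for all $i$. Fix any pair $(i,j)$ and let $t=\min(m_{i,j}-1/2,\;v_{i,j}-\hat y_i-\eps)$. If $t\ge p^0_j$, then $(i,j,t)$ is an early bid, so it was placed and $t_j\ge t$. If $t<p^0_j$, then $t_j\ge t$ holds trivially. By \eqref{eq:round} we get $p_j\ge m_{i,j}$ or $p_j\ge v_{i,j}-y_i$. In both cases $u_{i,j}(p_j)\le y_i$, which proves the first claim.

Now let $(i,j,t)$ be $e_j$ or $f_j$. Then $t\ge t_j-\eps$ by Lemma~\ref{lem:chain}(a). Since it is a bid, $m_{i,j}-1/2\ge t$. Since it was placed, $v_{i,j}-\hat y_i\ge t$. By \eqref{eq:round} we get $p_j\le m_{i,j}$ and $v_{i,j}-p_j\ge y_i\ge U_i(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We have $p\ge p^0\ge r$. By Lemma~\ref{lem:chain}(a), every item with $p_j>p^0_j$ has a winner and a runner-up. By Lemmas~\ref{lem:order} and~\ref{lem:round}, a nonempty set $A$ of such items is supported by its $|A|$ winners and by at least one more bidder. So $p$ is safe by Lemmas~\ref{lem:start} and~\ref{lem:support}.

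If the test in line~10 holds, then every bidder $i$ has utility $y_i\ge U_i(p)\ge0$. The outcome is thus feasible and envy free, and it is bidder optimal by Fact~\ref{fact:safe}. If the test fails, then some $(i,j)\in\mu$ has $p_j\ge m_{i,j}$. Equality holds by Lemma~\ref{lem:round}, and Lemma~\ref{lem:chain}(c) gives a tie.
\end{proof}

\section{Inputs with Ties}\label{sec:ties}

The next mechanism handles all inputs, so it can take over when the Sampled Auction outputs ``tie''. It is the method of \cite{DHW} in shortest path form \cite{EK72}, started from $p^0$, with the unmatched items kept in heaps.

\begin{theorem}\label{thm:det}
For every input a bidder optimal outcome can be computed deterministically in time $O(nk+k\ell^3+k\ell^2\log k)$.
\end{theorem}
\begin{proof}
We start with $p=p^0$ and $\mu=\emptyset$. We maintain that $p$ is safe, and that every $(i,j)\in\mu$ is open and satisfies $u_{i,j}(p_j)=U_i(p)$. Once no unmatched bidder has an open pair, the outcome is envy free, and hence bidder optimal by Fact~\ref{fact:safe}. Until then we pick an unmatched bidder $i_0$ with an open pair and run the following phase.

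\emph{A phase.} Every open pair $(i,j)$ gives an arc $i\to j$ of length $\sigma_{i,j}=U_i(p)-v_{i,j}+p_j\ge0$. Every $(i,j)\in\mu$ also gives an arc $j\to i$ of length $0$. Let $D$ denote the distance from $i_0$, and fix a shortest path tree. For a matched item $j$ let $\bar m_j$ be the smallest $\bar m_{i,j}$ over its open pairs. Set
\[
 \delta=\min\Bigl(\min_{j\text{ unmatched}}D(j),\ \min_{j\text{ matched}}\bigl(D(j)+\bar m_j-p_j\bigr)\Bigr),
 \qquad q_j=p_j+\max(0,\delta-D(j)).
\]
The value $\delta$ is finite because $i_0$ has an open pair. The new prices are $q$. If some open pairs close, that is, cease to be open, we remove those of them that are in $\mu$. If none closes, then $\delta=D(j)$ for an unmatched item $j$, and we augment $\mu$ along the tree path to $j$.

\emph{Correctness.} Unmatched items keep their prices, and $q_j\le\bar m_{i,j}$ for every pair that is open at $p$. Let $y_i=U_i(p)-\max(0,\delta-D(i))$. For a pair that is open at $p$, the inequality $D(j)\le D(i)+\sigma_{i,j}$ gives $v_{i,j}-q_j\le y_i$. Equality holds if $(i,j)\in\mu$, and also if $i\to j$ is a tree arc with $D(j)\le\delta$. Call the pairs of these two kinds \emph{tight}.

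If $(i,j)$ is tight, then $y_i=v_{i,j}-q_j\ge0$. Pairs that are not open at $p$ give utility at most $0$ at $q$, so $U_i(q)\le y_i$. Hence $i$ supports $j$ at $q$. If the pair is still open, then also $u_{i,j}(q_j)=U_i(q)$. All pairs of the new matching are tight and open, so the second invariant is preserved.

Let $A$ be a nonempty set of items whose prices rise. These items are matched, and their $|A|$ partners support $A$. Choose $j\in A$ with the fewest arcs on its tree path. The parent of $j$ in the tree supports $j$. It is either $i_0$ or the partner of an item closer to the root, so it is a further supporter. By Lemma~\ref{lem:support} the prices $q$ are safe.

\emph{Running time.} By Lemma~\ref{lem:start} at most $k\ell$ pairs are ever open. So at most $k\ell$ phases close a pair, at most $k\ell$ pairs are removed from $\mu$ by closing, and at most $k\ell+\ell$ phases augment. We sort the open pairs of each item by $\bar m_{i,j}$ once. After that, finding $\bar m_j$ and closing a pair take constant time. A counter of open pairs for each bidder lets us maintain the list of candidates for $i_0$.

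Each bidder keeps his open pairs with unmatched items in a heap ordered by $v_{i,j}-p_j$. These keys do not change while the item is unmatched. An item becomes matched or unmatched $O(k\ell)$ times in total, and each such change affects at most $\ell$ heaps. This costs $O(k\ell^2\log k)$ overall.

Unmatched items have no outgoing arcs. It therefore suffices to run Dijkstra's algorithm on $i_0$ and the at most $2\ell$ matched bidders and items. The values $U_i(p)$ of these bidders and the nearest unmatched item are found from the matched items and the tops of the heaps. This takes time $O(\ell^2)$ per phase and $O(k\ell^3)$ overall.
\end{proof}

\section{Lower Bound}\label{sec:hard}

An instance of \emph{Light 4-Clique} consists of six $N\times N$ matrices with entries in $\{0,\dots,H\}$, where $H\ge1$, and an integer $\theta$ with $0\le\theta\le6H$. We write the entries as $w_{ab}$, $w_{ac}$, $w_{ad}$, $w_{bc}$, $w_{bd}$, $w_{cd}$, where the letters identify the matrix. A \emph{solution} is a tuple $(a,b,c,d)\in\{0,\dots,N-1\}^4$ whose six entries sum to at most $\theta$. The task is to decide whether there is one. Detecting a 4-clique in a graph is the case $H=1$, $\theta=0$. The minimum weight of a 4-clique can be found by binary search on $\theta$.

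\begin{theorem}\label{thm:hard}
(a) Light 4-Clique reduces in time $O(N^2)$ to computing a bidder optimal outcome in one market with $O(N)$ bidders and $O(N)$ items. This market has no reserve prices, its maximum prices depend only on the bidder, and its finite numbers are integers of size $O(HN^5)$.

(b) Deciding whether at least one of $h$ instances has a solution reduces in time $O(hN^2)$ to computing a bidder optimal outcome in one market with $O(N)$ bidders, $O(hN)$ items, and integers of size $O(hHN^5)$.
\end{theorem}

We first build a network in which the pair $(a,d)$ plays the role of a time (Lemma~\ref{lem:net}). We then turn the network into a market whose prices advance through these times and can stop only at a solution (Lemmas~\ref{lem:yes} and~\ref{lem:no}). By adding an index with large entries we may assume that no solution has $d=0$.

Write a \emph{time} as $t=dN+a$ with $0\le a<N$, and let
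\[
 L=6H+1,\quad \theta_t=L(t+4d)+\theta,\quad M=L(N^2+4N+1)+1,\quad Q=(N^2+2)M .
\]
For $0\le t\le N^2$ the numbers $\theta_t$ increase with $t$ and satisfy $\theta_t+1<M$. Let $\Lambda_t=(t+1)M+\theta_{t+1}+1/2$.

The network has two sources $x,x'$ and $2N$ sinks $G_{d,0},G_{d,1}$. Let $g(t)=G_{d,\,a\bmod2}$, so that $g(t)\ne g(t-1)$. All other nodes are \emph{inner} nodes. The table lists the arcs, for all $a,b,c,d\in\{0,\dots,N-1\}$ and with $t=dN+a$.
\begin{center}
\begin{tabular}{lll}
arc & length & cap\\ \hline
$x\to S_d$ & $0$ & none\\
$S_d\to A_a$ & $Lt+w_{ad}$ & $(t+1)M$\\
$A_a\to B_b$ & $w_{ab}$ & none\\
$B_b\to B'_{b+d}$ & $Ld+w_{bd}$ & $(d+1)NM$\\
$B'_{b+d}\to B''_b$ & $Ld$ & $(d+1)NM$\\
$B''_b\to C_c$ & $w_{bc}$ & none\\
$C_c\to C'_{c+d}$ & $Ld+w_{cd}$ & $(d+1)NM$\\
$C'_{c+d}\to C''_c$ & $Ld$ & $(d+1)NM$\\
$C''_c\to Z_a$ & $w_{ac}$ & none\\
$Z_a\to g(t)$ \ (\emph{exit arc} of time $t$) & $tM$ & $(2a+1)/(4N)$\\ \hline
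$x\to Y_a$ and $x'\to Y'_a$ & $0$ & none\\
$Y_a\to g(t)$ and $Y'_a\to g(t)$ \ (\emph{clock arcs} of time $t$) & $\Lambda_t$ & $(2a+2)/(4N)$\\ \hline
$x\to j$ for every inner node $j$ not of the form $S_d$ or $Y_a$ & $Q$ & none
\end{tabular}
\end{center}
The network is acyclic, has no parallel arcs, and has $O(N)$ nodes. All caps are below $Q$, and the caps of arcs into sinks are at most $1/2$. The arcs of length $Q$ are needed only for part (b).

\begin{lemma}\label{lem:net}
Let $t=dN+a<N^2$. There is a path from $x$ to $Z_a$ of length at most $\theta_t$ whose caps all exceed $tM$ if and only if $(a,b,c,d)$ is a solution for some $b$ and $c$.
\end{lemma}
\begin{proof}
A path this short uses no arc of length $Q$, so it has five capped arcs. Their caps exceed $tM$ exactly if the first has time at least $t$ and the other four have parameter at least $d$. The multiples of $L$ in their lengths then sum to at least $L(t+4d)$. Since $\theta<L$, the length can be at most $\theta_t$ only if all five bounds hold with equality. The path then has the form
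\[
 x,\ S_d,\ A_a,\ B_b,\ B'_{b+d},\ B''_b,\ C_c,\ C'_{c+d},\ C''_c,\ Z_a .
\]
The length of this path is $L(t+4d)$ plus the six entries of $(a,b,c,d)$, which gives both directions.
\end{proof}

We now define a market without reserve prices. Every node other than a sink is a bidder, and every node other than a source is an item. An arc $i\to j$ of length $\lambda_{i,j}$ gives $v_{i,j}=2Q-\lambda_{i,j}$, and its cap is $m_{i,j}$. An inner node $i$ values its \emph{own} item $i$ at $2Q$, and we set $\lambda_{i,i}=0$. Own items and arcs without a cap get any maximum price that is at least $Q$. All other pairs have valuation and maximum price $0$.

A pair is \emph{affordable} if $p_j<m_{i,j}$, and its \emph{cost} is $\lambda_{i,j}+p_j$. In an envy free outcome, a bidder who has an affordable pair of cost below $2Q$ is matched along a cheapest affordable pair. In particular, every envy free outcome has the following property.
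\begin{quote}
$(*)$ If an inner item $j$ with $p_j<Q$ is sold to a bidder other than $j$, then bidder $j$ is matched along an arc $j\to j'$ with $\lambda_{j,j'}+p_{j'}\le p_j$.
\end{quote}

\begin{lemma}\label{lem:yes}
If there is a solution, then there is an envy free outcome in which all bidders are matched and $x'$ has utility more than $Q$.
\end{lemma}
\begin{proof}
Let $t=dN+a\ge1$ be the time of a solution. Call the following arcs \emph{expired}: the exit arcs of times at most $t-1$, the clock arcs of times at most $t-2$, and the arcs into inner nodes with cap at most $tM$. Price each sink at the largest cap of an expired arc into it, or at $0$ if there is none. At a fixed sink the caps increase with time, and an exit arc has a smaller cap than the clock arcs of the same time. So an arc into a sink is affordable exactly if it has not expired.

For a node $i$ let $D(i)$ be the minimum, over all paths of unexpired arcs from $i$ to a sink, of the length of the path plus the price of the sink. Price each inner item at $p_i=\min(D(i),(t+1)M)$. Unexpired arcs into sinks have length at least $tM$. So all inner prices are at least $tM$, and no expired arc is affordable. Moreover, every unexpired arc $i\to j$ has cost at least $\min(D(i),(t+1)M)$.

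The shortest path from $x'$ uses a clock arc of time $t-1$, and $D(x')\le tM+\theta_t+1<(t+1)M$. By Lemma~\ref{lem:net} and because $p_{g(t)}<1/2$, we have $D(x)<tM+\theta_t+1/2=\Lambda_{t-1}$. So a shortest path from $x$ uses no clock arc and no arc of length $Q$, and it ends with the exit arc of time $t$. Since $g(t)\ne g(t-1)$, the two paths are node disjoint. The inner prices on them equal the values $D$ and are below $(t+1)M$. Unexpired caps on arcs into inner nodes are at least $(t+1)M$, so all arcs on the two paths are affordable.

Match the bidders on the two paths along the paths, and give every other bidder his own item. Then every bidder $i$ is matched at cost $\min(D(i),(t+1)M)<Q$, and no affordable pair of his is cheaper.
\end{proof}

\begin{lemma}\label{lem:no}
If a clock arc is affordable in some envy free outcome, then there is a solution.
\end{lemma}
\begin{proof}
Let $t^*$ be the first time whose clock arcs are affordable, and let $a^*=t^*\bmod N$. The cost $\kappa$ of these two arcs satisfies
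\[
 \kappa<(t^*+1)M+\theta_{t^*+1}+1<(t^*+2)M<Q .
\]
Every other affordable clock arc costs more than $\kappa$. By $(*)$, an item $Y_a$ or $Y'_a$ with $a\ne a^*$ therefore cannot be sold to a source at a price of at most $\kappa$.

We claim that bidder $Y'_{a^*}$ gets $g(t^*)$. Otherwise he holds his own item at a price of at most $\kappa$. Then $x'$ must be matched at cost at most $\kappa$, and so he buys some $Y'_a$ with $a\ne a^*$. We have just excluded this.

So bidder $Y_{a^*}$ does not get $g(t^*)$, and he holds his own item at a price of at most $\kappa$. Hence $x$ is matched at cost at most $\kappa$. He buys no item $Y_a$, and he uses no arc of length $Q$, so he buys some item $S_d$. Applying $(*)$ repeatedly gives a path $P$ of matched arcs from $x$ to some $Z_a$, followed by a matched exit arc of some time $t$ with $t\bmod N=a$. The inequalities in $(*)$ show that all items on $P$ have price at least $tM$, and that
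\[
 \operatorname{length}(P)+tM\le\kappa .
\]
The exit arc of time $t$ is affordable, so the clock arcs of time $t$ are affordable too and $t\ge t^*$. Since $g(t^*)$ is taken, $t\neq t^*$. Since $\kappa<(t^*+2)M$, we get $t=t^*+1$. The length of $P$ is thus an integer below $\theta_t+1$. Its arcs are affordable, so their caps exceed $tM$. Now Lemma~\ref{lem:net} gives a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\emph{Part (a).} Suppose that $x'$ has utility more than $Q$ in an envy free outcome. Then he buys some $Y'_a$ at a price below $Q$, and by $(*)$ a clock arc is affordable. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, there is a solution if and only if $x'$ has utility more than $Q$ in a bidder optimal outcome.

It remains to make the maximum prices depend only on the bidder. The arcs leaving a node are either all capped or all uncapped. We can write the cap of every capped arc $i\to j$ as $\alpha_i+\alpha'_j$ with $|\alpha_i|,|\alpha'_j|\le2Q$. Indeed, the cap of $S_d\to A_a$ is $dNM+(a+1)M$. The caps of $B_b\to B'_e$ and $B'_e\to B''_b$ are $(e+1)NM-bNM$, and similarly for the nodes $C$. The cap of an arc into a sink depends only on its tail. Let $\alpha'_j=0$ for items that no capped arc enters.

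Number the layers $S,A,B,B',B'',C,C',C''$ from $1$ to $8$. Give the nodes $Z,Y,Y'$ layer $9$ and the sinks layer $10$. Let
\[
 \beta_j=5Q\cdot\operatorname{layer}(j)-\alpha'_j>0,\qquad m_i=5Q\cdot(\operatorname{layer}(i)+1)+\alpha_i ,
\]
and let $m_i=\infty$ for bidders without capped arcs. Then $m_i-\beta_j$ is the cap of every capped arc $i\to j$, and $m_i-\beta_i\ge Q$ for every inner node $i$. Give bidder $i$ maximum price $m_i$ for all items, and add $\beta_j$ to every nonzero valuation for item $j$.

For each item $j$ add two bidders with maximum price $\beta_j$, valuation $\beta_j+1$ for $j$, and valuation $0$ for all other items. Envy freeness then forces $p_j\ge\beta_j$. At such prices the new bidders want nothing, and pairs with valuation $0$ give negative utility. So the envy free outcomes of this market are those of a market of the above form, with all prices shifted by $\beta$ and the same utilities. Multiplying all numbers by $4N$ makes them integers of size $O(NQ)=O(HN^5)$.

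\emph{Part (b).} Give own items and uncapped arcs maximum price exactly $Q$. Then every affordable pair gives a utility in $(0,2Q]$. We claim that if an instance has no solution, then no pair is affordable in any envy free outcome. By Lemma~\ref{lem:no} no clock arc is affordable, and hence no arc into a sink is. Suppose that some inner item has a price below $Q$. Then $x$ can afford it, so $x$ buys some inner item. Now $(*)$ yields an infinite path of inner nodes, which is impossible. So all inner prices are at least $Q$, and the claim follows.

Given $h$ instances with the same $N$ and $H$, use one set of bidders and $h$ disjoint copies of the items. Copy $f$ encodes instance $f$, with $2Q(h-f)$ added to all nonzero valuations. Any affordable pair is then better than all pairs in later copies.

If instance $f$ has a solution, take the outcome of Lemma~\ref{lem:yes} in copy $f$ and price all other items at $Q$. This outcome is envy free and gives $x'$ positive utility. Conversely, suppose that $x'$ has positive utility in an envy free outcome, and let $f$ be the first copy with an affordable pair. Every bidder who can afford an item of copy $f$ is matched to a best such item. So the restriction to copy $f$ is envy free for instance $f$, and by the claim this instance has a solution. We again scale by $4N$.
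\end{proof}

The \emph{combinatorial 4-clique hypothesis} states that no combinatorial algorithm, randomized or not, detects a 4-clique in a graph with $K$ vertices in time $O(K^{4-\eta})$ for any $\eta>0$ (see \cite{SVXY}). As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and similar algebraic techniques. Our mechanisms and reductions use no such techniques.

\begin{corollary}\label{cor:tight}
Fix $\gamma,\eta>0$. Under the combinatorial 4-clique hypothesis, no combinatorial algorithm computes a bidder optimal outcome for all inputs with $n=\Theta(k^\gamma)$ and polynomially bounded integers in time $O((nk+k\ell^3)^{1-\eta})$.
\end{corollary}
\begin{proof}
For $\gamma\ge3$ the bound is $o(nk)$, which is too little to find a single positive valuation among zeros. For $1\le\gamma<3$ use Theorem~\ref{thm:hard}(a) with $N=K$, and pad the market with bidders and items that have valuation $0$. Writing it down takes time $O(K^{1+\gamma})$. For $\gamma<1$ split the graph into parts of size $N=\lceil K^\gamma\rceil$. This gives $O((K/N)^4)$ instances, which Theorem~\ref{thm:hard}(b) packs into $O((K/N)^3)$ markets with $O(N)$ bidders and $O(K)$ items. Building and solving them would take time $O((K/N)^3(KN+(KN^3)^{1-\eta}))$, which is polynomially less than $K^4$.
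\end{proof}

Theorem~\ref{thm:hard} also says something about algorithms that are not combinatorial. Suppose that the bound of Theorem~\ref{thm:time}, or the bound $O(nk^2)$, held for all inputs. Then a minimum weight 4-clique with polynomially bounded weights could be found in time $N^3\log^{O(1)}N$. For comparison, fixing one vertex and applying the recent truly subcubic $(\min,+)$-product of Alman and Vassilevska Williams \cite{AV} gives $O(N^{3.9995})$.

\section{Generalized Utility Functions}\label{sec:general}

Lemmas~\ref{lem:order}--\ref{lem:rounds} use only the rankings of the bids, and so they do not depend on quasi-linearity. Suppose that the prices come from a grid of $P\ge2$ values. For each item, every bidder accepts the grid prices in a given interval, and he has a strict ranking of his acceptable bids that prefers lower prices on the same item. Items rank bids as before. A matching of bids is \emph{stable} if no acceptable bid is preferred by both its bidder and its item to what they have. The winning bids of the auction on all acceptable bids form the stable matching that is best for all bidders \cite{GS,CK}. Running this auction directly can take $\Theta(nkP)$ steps.

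\begin{theorem}\label{thm:general}
If two bids of a bidder can be compared in constant time, then the bidder optimal stable matching can be computed in expected time $O(\ell\,nk\log^2(nkP))$.
\end{theorem}
\begin{proof}
Run lines 2--7 of the Sampled Auction on the set of all acceptable bids, starting from unit weights. By Lemma~\ref{lem:rounds} the expected number of iterations is $O(\ell\log(nkP))$. The violators on each of the $nk$ pairs still form an interval, which we find by binary search. With the tree from the proof of Theorem~\ref{thm:time}, an iteration takes time $O(nk\log(nkP))$.
\end{proof}

\end{document}
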